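\documentclass[aps,prd,nofootinbib,10pt,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\ve}{\varepsilon}
\newcommand{\cO}{{\cal O}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\xm}{x_{\rm m}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Eikonal quasinormal modes of coupled black hole perturbations:\\
formulae uniform in the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Outside general relativity, the ringdown of a black hole is usually governed by
several coupled wave equations. The fields share one photon ring when the
coupling $\ve$ is switched off, and as a result the small-coupling and
large-multipole expansions of their quasinormal modes do not commute. In this
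paper we derive a single formula that holds for any relative size of $\ve$ and
$1/\ell$. For $N$ fields with frequency-dependent and derivative couplings that
lift the degeneracy at first order, the $N$ frequencies of each overtone are the
eigenvalues of an explicit $N\times N$ matrix. We prove that the error is
$\cO(\ell^{-2})$, uniformly in $\ve$. The formula displays two crossovers, at
$\ve\sim\ell^{-2}$ and $\ve\sim\ell^{-1}$. At fixed coupling our analysis extends
the scalar-tensor formulae of Silva and Glampedakis by one order and to all
overtones, and corrects them for frequency-dependent couplings. As an
application we obtain closed-form frequencies for Schwarzschild black holes in
dynamical Chern-Simons gravity at arbitrary coupling.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

The quasinormal modes (QNMs) of a merger remnant are sensitive to any field that
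couples to gravity. In many extensions of general relativity (GR) such a field
mixes with the metric perturbations, and the QNMs are those of a system of wave
equations. The mixing shifts the frequencies~\cite{Molina,McManus}, adds new modes
to the signal~\cite{Macedo} and produces avoided crossings~\cite{Takahashi,Jenks}.

For a single equation the QNMs with large multipole number $\ell$ are well
understood. They follow from an expansion about the peak of the
potential~\cite{SchutzWill,IyerWill,Dolan}, and this expansion has been justified
rigorously~\cite{BCD,Sjostrand,SaBarreto,Hitrik}.

Less is known about systems. Glampedakis and Silva~\cite{PaperI} (`Paper I')
derived eikonal formulae for the fundamental mode of two coupled fields through
order $\ell^0$. In~\cite{PaperII} (`Paper II') they added a scalar mass,
derivative couplings and first-order frame dragging. Hui, Podo, Santoni and
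Trincherini~\cite{Hui} considered $N$ equations in Schr\"odinger form. They
attached a tower of overtones to the peak of each eigenvalue of the potential
matrix, and computed anharmonic and mixing corrections (see~\cite{Juliano} for a
recent use of this scheme). None of these works bounds its error.

The main difficulty arises close to GR. There all fields see almost the same
barrier, whereas the mixing correction of~\cite{Hui} replaces the potential of
the second field by a constant. Bryant, Silva, Yagi and
Glampedakis~\cite{PaperIII} (`Paper III') met this degeneracy in scalar
Gauss-Bonnet gravity. They found a mode splitting that is either linear or
quadratic in the coupling, depending on which limit is taken first, and had to
choose between the two.

Here we go beyond these results in three ways. (i) For a general system at fixed
coupling we obtain every overtone through order $\ell^{-1}$. (ii) We derive a
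formula of the same accuracy that remains valid as the coupling tends to zero at
any rate. This is our main result, Eq.~\eqref{main}. (iii) We prove that the
formulae describe true QNMs with an $\cO(\ell^{-2})$ error, and that they miss no
QNM of bounded damping rate near the ring frequencies. We know of no earlier
formula that is uniform in this sense.

Several of our tools are borrowed. The use of complex scaling at a barrier top is
due to~\cite{BCD,Sjostrand}, the reduction to a finite matrix is the Grushin
method~\cite{SZ}, and oscillator perturbation theory for QNMs appears
in~\cite{Zaslavskii,Hui,Ghosh}. The symbol calculus for multicomponent waves with
separated branches goes back to Littlejohn and Flynn~\cite{LF}. Resonances of
systems whose levels cross, which is a different degeneracy from ours, are
studied e.g.\ in~\cite{FMW}.

Section~\ref{sec:eqs} sets up the equations and Sec.~\ref{sec:leading} treats the
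leading order. In Sec.~\ref{sec:effective} we reduce the QNM problem to a finite
matrix, which we compute in Sec.~\ref{sec:sub}. The results are stated in
Sec.~\ref{sec:summary} and applied in Sec.~\ref{sec:applications}. We conclude in
Sec.~\ref{sec:conclusions}.

We set $G=c=1$, assume a time dependence $e^{-i\omega t}$ and denote partial
derivatives by commas. With $n=0,1,\dots$ the overtone number, we write
\be
L=\ell+\tfrac12,\qquad h=1/L,\qquad \nu=h\omega,\qquad K=n+\tfrac12 .
\ee
The limit $h\to0$ is taken at fixed $n$, and $C$ stands for constants independent
of $h$ and of the coupling.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The coupled wave equations}
\label{sec:eqs}

We study $N$ fields $\Psi$ that depend on a tortoise coordinate $x$ and obey
\be
P\Psi\equiv\sum_{p=0}^{2}A_p(x,\nu,h)\,(-ih\partial_x)^p\,\Psi=0 .
\label{system}
\ee
The $N\times N$ matrices $A_p$ are subject to the following assumption.
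\begin{itemize}
\item[(A)] They are holomorphic in $x$ in a region
$|{\rm Im}\,x|<c_0(1+|{\rm Re}\,x-\xm|)$ with $\xm$ real, and in $\nu$ near the
real value of interest. They are smooth in $h\ge0$ and in any other parameters,
bounded together with their parameter derivatives, and have uniform limits as
${\rm Re}\,x\to\pm\infty$. The inverse $A_2^{-1}$ is bounded.
\end{itemize}
In the Schwarzschild spacetime $1/r(x)$ is bounded and holomorphic in such a
region, since $r$ is analytic in $e^{x/2M}$ near the horizon and $r\sim x$ at
infinity.

The system of Paper II is
\begin{subequations}
\label{SG}
\begin{align}
\psi_{,xx}+(\omega^2-2m\omega\Omega-V_\psi)\psi&=\beta_\psi\Theta,\\
\Theta_{,xx}+g\Theta_{,x}+(\omega^2-2m\omega\Omega-V_\Theta)\Theta
&=\beta_\Theta\psi+b_1\psi_{,x}+b_2\psi_{,xx},
\end{align}
\end{subequations}
where $V_\psi$ is the Regge-Wheeler or Zerilli potential and
$V_\Theta=f[\ell(\ell+1)\alpha/r^2+2M\zeta/r^3+\mu^2]$. Multiplied by $h^2$, it
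takes the form~\eqref{system} if $\beta_\psi,\beta_\Theta=\cO(\ell^2)$,
$b_1=\cO(\ell)$ and $b_2=\cO(1)$. We regard $m/L$ and $\mu/L$ as parameters and do
not expand in them.

It is convenient to represent $P$ by its Weyl symbol
$p(x,k,\nu)=p_0+hp_1+\cdots$, in which $k$ stands for $-ih\partial_x$ and products
are ordered symmetrically. We write $p^w$ for the operator with symbol $p$.
Operator products correspond to
\be
a\star b=ab+\frac{ih}{2}\{a,b\}
-\frac{h^2}{8}\left(a_{,xx}b_{,kk}-2a_{,xk}b_{,xk}+a_{,kk}b_{,xx}\right)+\cdots,
\qquad \{a,b\}=a_{,x}b_{,k}-a_{,k}b_{,x}.
\label{moyal}
\ee

The boundary conditions are imposed by complex scaling. Let $\Gamma$ be the
contour
\be
x(y)=\xm+y+iF(y),\qquad y\in\mathbb R,
\ee
where $F$ is smooth and odd, $0<F'<\min(1,c_0)$, and $F'$ is constant for large
$|y|$. A QNM is a solution that is square integrable on $\Gamma$. For
$\omega=\cO(\ell)$ with positive real part and bounded imaginary part, this selects
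$e^{\pm i\omega x}$ as $x\to\pm\infty$. In a massive channel it selects the outgoing
or the evanescent wave.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Leading-order eikonal analysis}
\label{sec:leading}

\subsection{Rings}

The eikonal dispersion relation is $D(x,k,\nu)\equiv\det p_0=0$. We call the point
$(x,k,\nu)=(\xm,0,\nu_0)$ a \emph{ring} if the following holds.
\begin{itemize}
\item[(B)] $D$ is real for real arguments near this point, and at the point
\be
D=D_{,x}=D_{,k}=0,\qquad D_{,\nu}\ne0,\qquad
D_{,xx}/D_{,\nu}>0>D_{,kk}/D_{,\nu}.
\ee
\end{itemize}
A ring is an unstable circular ray, with Lyapunov exponent
\be
\lambda=\frac{(D_{,xk}^2-D_{,xx}D_{,kk})^{1/2}}{|D_{,\nu}|}.
\label{lyap}
\ee
A local expansion can only determine the QNMs if the waves that leave the ring
escape. We express this as follows.
\begin{itemize}
\item[(C)] For some contour $\Gamma$, $D(x(y),\eta/x'(y),\nu_0)\neq0$ for all real
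$(y,\eta)\ne(0,0)$, including $y=\pm\infty$.
\end{itemize}

This condition can often be checked on the real axis. Suppose that
$D(x,k,\nu_0)\propto\prod_j[k^2-\kappa_j(x)]$, where the $\kappa_j$ are real and
analytic for real $x$ and have nonzero limits. Then (C) holds if
\be
(x-\xm)\,\kappa_{j,x}>0\quad\text{at every zero of every $\kappa_j$, the ring
excepted.}
\label{escape}
\ee
In words, every turning point must reflect rays away from the ring.

To prove this, fix $0<\theta<\min(1,c_0)/2$. Choose $R$ so that for
$|{\rm Re}\,x-\xm|\ge R$ all roots $\kappa_j$ are nonzero, with arguments within
$\arctan\theta$ of $0$ or $\pi$. Take $F'=\theta\cosh(\Lambda y)/\cosh(\Lambda R)$
for $|y|\le R$, continued so that $\theta\le F'\le2\theta$ outside. A zero of $D$
on $\Gamma$ requires $\kappa_j(1+iF')^2=\eta^2$. For $|y|\ge R$ the left-hand side
has the wrong argument. For $|y|\le R$ the imaginary and real parts of $\kappa_j$
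give
\be
F\left[\kappa_{j,x}(\xm+y)+\cO(F^2)\right]=-\frac{2\eta^2F'}{(1+F'^2)^2},
\qquad \kappa_j(\xm+y)=\cO(\eta^2+F^2).
\ee
Since $|F|\le F'/\Lambda$, the first equation gives $\eta^2=\cO(1/\Lambda)$. For
large $\Lambda$ the second then places $\xm+y$ close to a zero of $\kappa_j$.
There the bracket has the sign of $y$. This follows from~\eqref{escape} or, near
the ring, from $\kappa_{j,xx}>0$ and $F^2\le y^2$. The first equation therefore
forces $y=\eta=0$.

\subsection{Nearly degenerate rings}

Condition (B) fails in the GR limit, where $D$ is the $N$th power of a single
function. To describe this limit we consider symbols
\be
p=q(x,k,\nu)\,\one-h^2U(x,k,\nu,h)-\ve W(x,k,\nu,h,\ve),\qquad0\le\ve\le\ve_0,
\label{family}
\ee
that satisfy (A). The scalar symbol $q$ is assumed to obey (B) and (C), with ring
frequency $\bar\nu$ and exponent $\bar\lambda$. We normalise it by $q_{,\nu}=1$ at
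the ring. For Schwarzschild, $q=(\nu^2-k^2-f/r^2)/(2\bar\nu)$ and $U$ contains the
spin-dependent terms of the potentials. Let $\bar U$ and $\bar W$ be the values
of $U$ and $W$ at the ring for $h=\ve=0$. Our last assumption is that the coupling
lifts the degeneracy at first order.
\begin{itemize}
\item[(D)] In some basis $\bar U$ is Hermitian and
$\bar W={\rm diag}(w_1,\dots,w_N)$, with $w_{jj'}\equiv w_j-w_{j'}\ne0$ for
$j\ne j'$. The eigenvalues of $W|_{h=0}$ are real for real arguments near the
ring.
\end{itemize}
Near the ring the eigenvectors of $p_0$ are those of $W|_{h=0}$, so they and the
eigenvalues $q_j=q+\cO(\ve)$ are smooth down to $\ve=0$. By the implicit function
theorem the equations $q_j=q_{j,x}=q_{j,k}=0$ have a real solution
$(x_j,k_j,\nu_0^j)$, smooth in $\ve$, with
\be
\nu_0^j=\bar\nu+\ve w_j+\cO(\ve^2).
\ee
We can centre the analysis on this $j$th ring by translating $\Gamma$ and
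multiplying $\Psi$ by $e^{-ik_jx/h}$. For small $\ve_0$ this does not change the
QNMs. Indeed, by (C) at $y=\pm\infty$, each solution grows or decays along each
end of $\Gamma$ at a rate of at least $1/(Ch)$, while $k_j=\cO(\ve)$. Its values
on $\Gamma$ and on the translate are comparable by Gr\"onwall's inequality.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The effective matrix}
\label{sec:effective}

We now show that the QNMs are the zeros of a finite determinant whose expansion
depends only on Taylor coefficients at the ring. Three cases have to be
distinguished.

\emph{Case S} is a fixed system obeying (A)--(C). Since $D_{,\nu}\neq0$, the
matrix $p_0$ has rank $N-1$ at the ring. Multiplying by constant matrices on both
sides, we arrange that $p_0={\rm diag}(0,\one)$ and $D_{,\nu}=1$ there.

\emph{Case I} is the family~\eqref{family} with $\rho\equiv h/\ve\le1$. We centre
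on the $j$th ring, divide $P$ by the value of $q_{j,\nu}=1+\cO(\ve)$ there, and
use the constant basis that diagonalises $p_0$ at that point, with $j$ listed
first. In these two cases $P$ has the block form
\be
\text{S:}\quad P=\begin{pmatrix}a&b\\c&\Delta\end{pmatrix},\qquad\qquad
\text{I:}\quad P=\begin{pmatrix}a&\ve b\\ \ve c&a+\ve\Delta\end{pmatrix}-h^2U',
\ee
with $a$ scalar. In case I, up to the normalisation, $b=-W_{j\perp}$,
$c=-W_{\perp j}$, $\Delta=W_{jj}-W_{\perp\perp}$ and $U'=U-U_{jj}\one$, where
$\perp$ labels the other components.

\emph{Case II} is the family~\eqref{family} with $\tau\equiv\ve/h$ bounded. Here we
centre on the ring of $q$.

\subsection{The local oscillator}

Let $\nu_0$ be the frequency of the central ring and set
\be
\nu=\nu_0+h\sigma,\qquad X=(x-\xm)/\sqrt h,\qquad \xi=-i\partial_X .
\ee
Taylor expansion turns $P$ into a series in $\sqrt h$ whose coefficients are
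polynomials in $X$ and $\xi$. In cases S and I the leading symbols of $b$ and $c$
vanish at the ring, and that of $a$ vanishes there to second order. Hence
$\hat a=a/h$, $\hat b=b/\sqrt h$ and $\hat c=c/\sqrt h$ are regular series.
Eliminating $\Psi_\perp$ leaves a scalar operator $S=h\cL+\cO(h^{3/2})$, where
\be
\cL=\big(\hat a-\ve\,\hat b\,\Delta^{-1}\hat c\big)_{h=0}=\sigma+s_1+Q(X,\xi).
\label{Ldef}
\ee
In case S one reads $\ve=1$. Here $s_1$ is a constant and $Q$ is the quadratic part
of $D$ (case S) or of $q_j$ (case I). In case II nothing is eliminated, and the
leading term of $P/h$ is $\cL=\sigma+Q-\tau\bar W$, with $Q$ the quadratic part of
$q$.

By (B), $Q$ is the symmetrised product
$\frac12Q_{,\xi\xi}(\xi-\zeta_+X)(\xi-\zeta_-X)$ with $\zeta_+>0>\zeta_-$. The two
factors have commutator $-i(\zeta_+-\zeta_-)$ and act as ladder operators, so
\be
\phi_n=(\xi-\zeta_-X)^ne^{i\zeta_+X^2/2},\qquad Q\phi_n=iK\lambda\,\phi_n .
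\ee
The dual eigenfunctions $\tilde\phi_n$, with
$\int\tilde\phi_n\phi_{n'}dX=\delta_{nn'}$, are polynomials of degree $n$ times
$e^{-i\zeta_-X^2/2}$. Both families decay like Gaussians along the tangent to
$\Gamma$. Each is therefore complete in the square-integrable functions on that
line.

In cases S and I we confine $\sigma$ to a small fixed disc around
$\sigma_n=-s_1-iK\lambda$. In case II we take ${\rm Re}\,\sigma$ bounded and
$|{\rm Im}\,\sigma+K\bar\lambda|\le\bar\lambda/2$. Then $\cL$ is uniformly
invertible on all levels $n'\ne n$. In case I we also need to invert
$\Delta+\rho\cL$, with $\Delta$ evaluated at the ring. Its eigenvalues are
\be
\Delta_{j'}+\rho\,[\sigma-\sigma_n+i(n'-n)\lambda],\qquad
\Delta_{j'}=w_{jj'}+\cO(\ve).
\label{gap}
\ee
They stay away from zero for all $0\le\rho\le1$, because the branch splitting
$\Delta_{j'}$ is real while the overtone spacing is imaginary. This is the reason
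why a uniform expansion exists.

\subsection{Localisation at the ring}

Let $\|\cdot\|$ be the $L^2$ norm on $\Gamma$ in the variable $Y=y/\sqrt h$. We
claim that in all three cases, for bounded $\sigma$ and small $h$,
\be
\|\Psi\|\le Ch^{-1}\|P\Psi\|+C\|\chi^w\Psi\|,
\label{apriori}
\ee
where $\chi^w$ is a compact operator independent of $h$ and $\ve$.

The proof uses two standard facts (Theorems 4.18 and 4.23 of~\cite{Zworski}).
Let $\mathsf m>0$ be a weight with
$\mathsf m(Z)\le C(1+|Z-Z'|)^C\,\mathsf m(Z')$, and let ${\cal S}(\mathsf m)$ be
the class of symbols that are $\cO(\mathsf m)$ with all their derivatives. First,
if $u\in{\cal S}(\mathsf m)$ and $v\in{\cal S}(\mathsf m')$, then
$u\star v-uv\in h\,{\cal S}(\mathsf m\mathsf m')$. Second, symbols in
${\cal S}(1)$ give operators bounded uniformly in $h$. The constants depend only
on those in the hypotheses.

Write $z=(y,\eta)$ and pick a real $\nu_R$ close to $\nu_0$ with
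$\nu-\nu_R=\cO(h)$. Near $z=0$ the leading symbol on $\Gamma$ factorises as
\be
p_0(\nu_R)=E\,\cG\,T,
\label{factor}
\ee
with $E$ and $T$ invertible and $\cG$ diagonal. In case S, Gaussian elimination
gives $\cG={\rm diag}(D,\one)$. In case I we diagonalise $W|_{h=0}$ and get
$\cG={\rm diag}(q_{j'})$. In case II the coupling is $\cO(h)$ and $\cG=q\one$. If
$\nu_R=\nu_0$, then $T(0)=\one$.

Consider an entry $\cG_{j'}$ other than $1$, and let $\delta$ be the distance from
$\nu_R$ to its ring frequency. In case I we centre on the ring whose frequency is
nearest to $\nu_R$, so that $\delta\ge\ve/C$ for the other entries. The constant
term of $\cG_{j'}$ is then real and comparable to $\delta$ in modulus, and its
linear term is $\cO(\delta|z|)$. By (B) and $0<\arg x'(0)<\pi/4$, its quadratic
term has a positive definite imaginary part. Thus $|\cG_{j'}|$ is comparable to
$\delta+|z|^2$ near $z=0$, and ${\rm Im}\,\cG_{j'}>0$ on a small fixed annulus.

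Across this annulus we interpolate $\cG_{j'}$ to the constant $i$ and $T$ to
$\one$, and we define $E$ everywhere by~\eqref{factor}. By (A) and (C),
$E^{-1}\in{\cal S}((1+\eta^2)^{-1})$, uniformly for small $\ve$ and
$|\nu_R-\nu_0|$. It follows that, in operator norm,
\be
(E^{-1})^wP=\cG^wT^w+\cO(h).
\label{opfactor}
\ee

Now let $\Lambda$ be a large constant and rescale $z=\sqrt{\Lambda h}\,Z$, so that
$1/\Lambda$ takes the place of $h$ in the star product. The weight
$\mathsf m=1+[\delta+\min(|z|^2,1)]/(\Lambda h)$ is admissible with uniform
constants, because $\sqrt{\mathsf m}\ge1$ has Lipschitz constant one in $Z$. Let
$\chi(Z)$ be a smooth compactly supported function equal to one for $|Z|\le1$.
The bounds just found give
\be
\cG_{j'}/(\Lambda h)\in{\cal S}(\mathsf m),\qquad
(1-\chi)\,\Lambda h/\cG_{j'}\in{\cal S}(1/\mathsf m).
\ee
The product of the two operators is $1-\chi^w+\cO(1/\Lambda)$, and hence
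\be
\Lambda h\|\Phi\|\le C\|\cG^w\Phi\|+C\Lambda h\|\chi^w\Phi\|,
\ee
with $C$ independent of $\Lambda$. We put $\Phi=T^w\Psi$ and fix $\Lambda$ large
enough to absorb the error in~\eqref{opfactor}. In the variable $Y$ the operator
$\chi^w$ is fixed and compact. For $\nu_R=\nu_0$ we have
$\chi^w(T^w-\one)=\cO(\sqrt h)$, and~\eqref{apriori} follows.

If instead $\nu_R={\rm Re}\,\nu$ and every $\delta$ exceeds $\Lambda h$, the same
argument works with $\chi=0$ and shows that $P$ is injective. Thus a QNM with
bounded ${\rm Im}\,\omega$ and ${\rm Re}\,\nu$ near $\nu_0$ lies within $\cO(1)$ of
$L$ times a ring frequency.

\subsection{Reduction to a finite determinant}

Let $\Psi_\parallel$ denote the first component of $\Psi$ in cases S and I, and all
of $\Psi$ in case II. Consider the bordered problem
\be
h^{-1}P\Psi-\phi_n\,\mathsf u=J,\qquad
\int_\Gamma\tilde\phi_n\Psi_\parallel\,dX=\mathsf v ,
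\label{grushin}
\ee
for the unknowns $(\Psi,\mathsf u)$. The constant vectors $\mathsf u$ and
$\mathsf v$ have only $\parallel$ components, and $\phi_n$ and $\tilde\phi_n$ are cut
off outside a small fixed neighbourhood of $\xm$. We show that
$\|\Psi\|+|\mathsf u|\le C(\|J\|+|\mathsf v|)$ for small $h$.

If this failed, there would be a sequence with $h\to0$,
$\|\Psi\|+|\mathsf u|=1$ and $J,\mathsf v\to0$. Along a subsequence all parameters
and $\mathsf u$ converge, and $\Psi$ converges weakly. By~\eqref{apriori} and the
compactness of $\chi^w$, the limit of $(\Psi,\mathsf u)$ is nonzero. We find its
equation by pairing~\eqref{grushin} with smooth, compactly supported functions of
$Y$.

In case S the lower rows of $P\Psi$ give $\Psi_\perp=0$ in the limit. In case I we
divide them by $\ve$ and obtain $(\Delta+\rho\cL)\Psi_\perp=0$, because
$\rho\,\hat a|_{h=0}$ and $\rho\cL$ differ by a term proportional to $\rho\ve=h$.
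Pairing with the $\tilde\phi_{n'}$ and using~\eqref{gap} gives $\Psi_\perp=0$ again.

Next we apply the linear Taylor part of $b\Delta^{-1}$ to the lower rows and
subtract the result from the first row. This cancels the only term of $h^{-1}P$ in
that row which can diverge. The coefficient of $\Psi_\perp$ now converges and that
of $\Psi_\parallel$ tends to~\eqref{Ldef}. The limit therefore obeys
\be
\cL\Psi_\parallel=\phi_n\mathsf u,\qquad\int\tilde\phi_n\Psi_\parallel\,dX=0 .
\ee
In case II the same equations follow directly. Pairing with $\tilde\phi_n$ gives
$\mathsf u=0$, and pairing with the other $\tilde\phi_{n'}$ gives
$\Psi_\parallel=0$. This is the desired contradiction.

The transposed problem has symbol $p(y,-\eta)^T$, with $\phi_n$ and
$\tilde\phi_n$ interchanged, and the same proof applies to it.
Hence~\eqref{grushin} is uniquely solvable, with a uniformly bounded inverse. For
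$J=0$ we write $\mathsf u=\cE(\sigma)\mathsf v$. The \emph{effective matrix} $\cE$
is holomorphic in $\sigma$. A QNM is a solution with $\mathsf u=0$, so the QNMs are
the roots of
\be
\det\cE(\sigma)=0,
\ee
and the order of a root is its multiplicity~\cite{SZ}.

We can also solve~\eqref{grushin} as a series in $\sqrt h$, which is ordinary
Rayleigh-Schr\"odinger theory. Each order involves finitely many $\phi_{n'}$ and
only the inverses discussed around Eq.~\eqref{gap}, so its coefficients are
bounded uniformly in $\ve$, $\rho$ and $\tau$. After truncation and cutoff, the
series solves~\eqref{grushin} up to any prescribed power of $h$. Since the inverse
is bounded, \emph{the perturbation series is a uniform asymptotic expansion of the
exact $\cE$}. Terms of odd order in $\sqrt h$ are odd under $X\to-X$, so $\cE$
contains only integer powers of $h$.

Finally, we apply the weak-limit argument to a sequence of normalised QNMs with
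bounded $\sigma$. We use case II if $\ve/h$ stays bounded and case I if it
diverges. The limit is a nonzero solution of $\cL\Psi_\parallel=0$. For small $h$,
every such QNM therefore lies in one of the regions of $\sigma$ considered above.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subleading-order eikonal analysis}
\label{sec:sub}

\subsection{Subleading-order analysis at fixed coupling}

In case S, $\cE=\sigma-\sigma_n+\cO(h)$ has one simple zero,
$\sigma=\nu_1+h\nu_2+\cdots$. It is determined by the scalar symbol
\be
s=a-b\star\Delta^{-1}\star c=s_0+hs_1+h^2s_2+\cdots,
\label{schur}
\ee
where the inverse is taken with respect to~\eqref{moyal}. Any other elimination
that leads to an equivalent scalar equation can be used instead, provided we
normalise $s_{0,\nu}=1$ at the ring. At first order
\be
\nu_1=-s_1-iK\lambda .
\label{nu1}
\ee

For the next order, let $G^{\alpha\beta}$ be the inverse Hessian of $s_0$ with
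respect to $(x,k)$ at the ring. We use this constant matrix to contract indices,
and define
\be
\nabla u\cdot\nabla v=G^{\alpha\beta}u_{,\alpha}v_{,\beta},\quad
\Box=G^{\alpha\beta}\partial_\alpha\partial_\beta,\quad
I_1=\nabla\Box s_0\cdot\nabla\Box s_0,\quad
I_2=s_{0,\alpha\beta\gamma}\,s_0{}^{,\alpha\beta\gamma},\quad
\tilde s=s_1+\nu_1s_{0,\nu}.
\ee
With $Z=(X,\xi)$, the symmetrised moments in the $n$th level are
\be
\langle Z^\alpha Z^\beta\rangle=iK\lambda G^{\alpha\beta},\qquad
\langle Z^\alpha Z^\beta Z^\gamma Z^\delta\rangle
=-\tfrac38\lambda^2(4K^2+1)\,G^{(\alpha\beta}G^{\gamma\delta)} .
\label{moments}
\ee

There are three contributions to $\cE$ at order $h$. The first is the mean of the
$\cO(h)$ part of $S/h$,
\[
\nu_2+s_2+\nu_1s_{1,\nu}+\tfrac12\nu_1^2s_{0,\nu\nu}
+\tfrac i2K\lambda\,\Box\tilde s-\tfrac1{64}\lambda^2(4K^2+1)\,\Box^2s_0 .
\]
The second comes from the linear part of $\tilde s$. A shift of $Z$ removes that
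term and leaves
$-\frac12\nabla\tilde s\cdot\nabla\tilde s
-\frac i2K\lambda\,\nabla\tilde s\cdot\nabla\Box s_0$.

The third is the second-order shift due to the cubic part of $s_0$. It is a
quadratic form in the cubic coefficients that is invariant under the flow of $Q$,
and so it is a combination of $I_1$ and $I_2$. The computation is algebraic, and
we may fix the two coefficients with $Q=(X^2+\xi^2)/2$, for which $\lambda^2=-1$.
The cubics $X^3-3X\xi^2$ and $X^3+X\xi^2$ have $(I_1,I_2)=(0,144)$ and $(64,48)$.
Their shifts are
\[
\tfrac23\left[n(n-1)(n-2)-(n+1)(n+2)(n+3)\right]=-6K^2-\tfrac52,\qquad
2n^3-2(n+1)^3=-6K^2-\tfrac12 .
\]
The general shift is therefore
$\lambda^2[(12K^2-1)I_1/192+(12K^2+5)I_2/288]$. Setting the sum of the three
contributions to zero, we obtain
\begin{align}
\nu_2={}&-s_2-\nu_1s_{1,\nu}-\tfrac12\nu_1^2s_{0,\nu\nu}
+\tfrac12\nabla\tilde s\cdot\nabla\tilde s
-\tfrac i2K\lambda\left(\Box\tilde s-\nabla\tilde s\cdot\nabla\Box s_0\right)\nn\\
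&+\lambda^2\left[\frac{4K^2+1}{64}\,\Box^2s_0-\frac{12K^2-1}{192}\,I_1
-\frac{12K^2+5}{288}\,I_2\right],
\label{nu2}
\end{align}
where everything is evaluated at the ring. For $s\propto\nu^2-k^2-v(x)$ the second
line is the correction of Iyer and Will~\cite{IyerWill}.

\subsection{Subleading-order analysis for $\ve L\ge1$}

In case I the elimination of $\Psi_\perp$ gives
\be
S/h=\hat a-\ve\,\hat b\,(\Delta+\rho\hat a)^{-1}\hat c+\cO(h^{3/2}).
\ee
The remainder consists of the terms that contain $U'$. Each of them carries at
least a factor $\ve\rho\sqrt h=h^{3/2}$, and by parity they reach $\cE$ only at
order $h^2$. Applying the resolvent identity twice and using $\ve\rho=h$, we find
\be
S/h=\hat a-\ve\,\hat b\Delta^{-1}\hat c+h\,\hat b\Delta^{-1}\hat a\Delta^{-1}\hat c
-h\rho\,\hat b\Delta^{-1}\hat a\,(\Delta+\rho\hat a)^{-1}\hat a\Delta^{-1}\hat c
+\cO(h^{3/2}).
\label{split}
\ee
The first three terms do not contain $\rho$ and are smooth in $\ve$. At fixed
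$\ve$ the fourth term is $\cO(h^2)$. The first three therefore produce the
coefficients $\nu_1^j$ and $\nu_2^j$ that Eqs.~\eqref{nu1} and~\eqref{nu2} assign to
the $j$th ring. In particular, these coefficients extend smoothly to $\ve=0$.

The fourth term is uniformly $\cO(h\rho)$, and we only need its leading diagonal
element. We may set $\ve=0$ in that element at the cost of an error
$h\rho\ve=h^2$. Then $\hat b$ and $\hat c$ are linear in the ladder operators, and
for each $j'\ne j$
\be
\langle n|\hat b_{j'}|n\pm1\rangle\langle n\pm1|\hat c_{j'}|n\rangle
=(K\pm\tfrac12)\,C^\pm_{jj'}
\ee
with $C^\pm_{jj'}$ independent of $n$. The sum over both signs is
$\langle\hat b_{j'}\hat c_{j'}\rangle$, which follows from~\eqref{moyal}
and~\eqref{moments}. Comparing powers of $K$ gives
\be
C^\pm_{jj'}=\frac i2\left[\bar\lambda\,\nabla W_{jj'}\cdot\nabla W_{j'j}
\pm\{W_{jj'},W_{j'j}\}\right].
\label{Cpm}
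\ee
This is evaluated at the ring of $q$ for $h=\ve=0$, in the basis of (D) and with
$G^{\alpha\beta}$ the inverse Hessian of $q$. At $\sigma=\sigma_n$ the operator
$\hat a$ equals $\pm i\bar\lambda$ on the levels $n\pm1$. The fourth term thus moves
the zero of $\cE$ by $h\,\Xi_j(\ve L)$, where
\be
\Xi_j(\tau)=-\bar\lambda^2\sum_{j'\ne j}\sum_\pm
\frac{(K\pm\frac12)\,C^\pm_{jj'}}{w_{jj'}^2\,(\tau w_{jj'}\pm i\bar\lambda)} .
\label{Xi}
\ee
We conclude that, uniformly for $h\le\ve\le\ve_0$,
\be
\omega=\varpi_j+\cO(L^{-2}),\qquad
\varpi_j\equiv L\nu_0^j+\nu_1^j+\frac{\nu_2^j+\Xi_j(\ve L)}{L}.
\label{varpi}
\ee

\subsection{Subleading-order analysis for $\ve L\le2$}

In case II the effective matrix is $N\times N$. With
$\bar\sigma_j=\tau w_j-iK\bar\lambda$ it reads
\be
\cE=\sigma-{\rm diag}(\bar\sigma_j)-hH(\sigma,\tau)+\cO(h^2).
\ee
Being a finite sum of perturbative terms, $H$ is rational in $\sigma$ and $\tau$.
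It has no poles for real $\tau$ in our region of $\sigma$. At $\tau=0$ the only
nonscalar part of~\eqref{family} is $h^2U$, so $H(\sigma,0)-\bar U$ is a multiple
of the identity. These facts suffice to find the roots, in three steps.

First, write
$H_{jj'}(\sigma,\tau)=B_{jj'}(\tau)+\tilde H_{jj'}\,(\sigma-\bar\sigma_{j'})$, where
$B_{jj'}=H_{jj'}(\bar\sigma_{j'},\tau)$. Multiplying $\cE$ on the left by
$(\one-h\tilde H)^{-1}$ replaces $H$ by $B$, up to $\cO(h^2)$.

Second, for $j\ne j'$ we have $B_{jj'}-\bar U_{jj'}=\cO(\tau)$, while
$\bar\sigma_j-\bar\sigma_{j'}=\tau w_{jj'}$. The ratio of the two is bounded. A
similarity transformation $\one+\cO(h)$ therefore replaces $B_{jj'}$ by
$\bar U_{jj'}$, again up to $\cO(h^2)$.

Third, expanding $\varpi_j$ at $\ve=h\tau$ gives
$\varpi_j=L\bar\nu+\bar\sigma_j+hR_j(\tau)+\cO(h^2)$, with $R_j$ rational and regular
on $[0,2]$. For $1\le\tau\le2$ the roots of $\det\cE$ are
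$\bar\sigma_j+hB_{jj}+\cO(h^2)$, and Eq.~\eqref{varpi} also holds. So $B_{jj}=R_j$ on
$[1,2]$. Both functions are rational, and hence they agree on all of $[0,2]$.

The QNMs are consequently the roots of $\det[\omega-\cM+\cO(h^2)]$, where
\be
\cM_{jj}=\varpi_j,\qquad \cM_{jj'}=\bar U_{jj'}/L\quad(j\ne j').
\ee
It remains to check that an $\cO(h^2)$ change of the matrix moves the roots by
only $\cO(h^2)$, which would be false near an exceptional point. Up to a multiple
of the identity, $\cM=\tau\bar W+h\bar U+\cO(h\tau+h^2)$. For $\tau\ge Ch$ with $C$
large, its matrix of eigenvectors is close to $\one$. For $\tau\le Ch$ it is
Hermitian up to $\cO(h^2)$, by (D). In both cases a similarity transformation,
bounded together with its inverse, makes it diagonal up to $\cO(h^2)$. Switching
on the remainder continuously, the roots stay in discs of radius $Ch^2$ about the
diagonal entries, and the argument principle preserves their number in each
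cluster of discs. The roots can thus be paired with the eigenvalues of $\cM$ to
within $\cO(h^2)$.

For $\ve L\ge1$ the diagonal entries of $\cM$ are at least $1/C$ apart, so its
eigenvalues are $\varpi_j+\cO(h^2)$. The same matrix therefore covers case I as
well.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary of eikonal formulae}
\label{sec:summary}

We have proved the following two statements, for each fixed overtone $n$ and all
sufficiently large $\ell$.

\emph{Fixed coupling.} If the system~\eqref{system} satisfies (A)--(C), it has a
simple QNM with a complete asymptotic expansion in $1/L$,
\be
\omega=L\nu_0+\nu_1+\frac{\nu_2}{L}+\cO(L^{-2}),
\label{fixed}
\ee
where $\nu_1$ and $\nu_2$ are given by Eqs.~\eqref{nu1} and~\eqref{nu2}.

\emph{Uniform formula.} If the family~\eqref{family} satisfies (A) and (D), and $q$
satisfies (B) and (C), there is an $\ve_0>0$ such that for every
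$0\le\ve\le\ve_0$ there are $N$ QNMs, counted with multiplicity, at
\be
\boxed{\;\omega={\rm eig}\,\cM+\cO(L^{-2}),\qquad
\cM_{jj}=L\nu_0^j+\nu_1^j+\frac{\nu_2^j+\Xi_j(\ve L)}{L},\qquad
\cM_{jj'}=\frac{\bar U_{jj'}}{L}\quad(j\neq j').\;}
\label{main}
\ee
The $\nu^j_{0,1,2}$ are the fixed-coupling coefficients of the $j$th ring, and
$\Xi_j$ is given by Eqs.~\eqref{Cpm} and~\eqref{Xi}. Neither the error constant nor
the threshold in $\ell$ depends on $\ve$.

In both statements the towers are complete. Given $C$, there is a $c_1>0$ such
that for large $\ell$ they contain every QNM with $|{\rm Im}\,\omega|\le C$ whose
real part is within $c_1L$ of $L\nu_0$, or of $L\bar\nu$. Further parameters such as
$m/L$ and $\mu/L$ can be carried through the proofs, so the estimates are also
locally uniform in them.

Equation~\eqref{main} has two crossovers. At $\ve\sim L^{-2}$ the ring splitting
matches the spin-dependent splitting of GR, and the off-diagonal entries matter.
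At $\ve\sim L^{-1}$ it matches the overtone spacing. The term $\Xi_j$ then
describes the mixing of overtone $n$ of one branch with overtones $n\pm1$ of the
others. Dropping either effect in general causes an error of order $1/L$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}
\label{sec:applications}

\subsection{The generalised scalar-tensor system}

If $\beta_\psi\ne0$ at the ring, we can solve the first of Eqs.~\eqref{SG} for
$\Theta$, insert the result in the second and multiply by $\beta_\psi$. We use
unscaled variables, so that $k=-i\partial_x$, and the abbreviations
$\{\beta_{\psi\Theta},\gamma_{\psi\Theta},\delta_{\psi\Theta}\}
=\beta_\psi\{\beta_\Theta,b_1,b_2\}$ of Paper II. The star product terminates and
the exact scalar symbol is
\begin{align}
s={}&{\cal A}{\cal B}+ik({\cal A}-{\cal B})_{,x}+\tilde g\,{\cal A}_{,x}
+\tfrac14({\cal A}+{\cal B})_{,xx}-\beta_{\psi\Theta}
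-ik\gamma_{\psi\Theta}+\tfrac12\gamma_{\psi\Theta,x}
+k^2\delta_{\psi\Theta}+ik\delta_{\psi\Theta,x}-\tfrac14\delta_{\psi\Theta,xx},
\nn\\
{\cal A}={}&\omega^2-2m\omega\Omega-V_\psi-k^2,\qquad
{\cal B}=\omega^2-2m\omega\Omega-V_\Theta-(k-i\tilde g)^2-\tfrac12g_{,x}-\tfrac14g^2,
\label{SGsymbol}
\end{align}
with $\tilde g=g/2-(\ln\beta_\psi)_{,x}$. Up to normalisation, $s_0$, $s_1$ and
$s_2$ are its parts of degree $4$, $3$ and $2$ in $(L,\omega,k,m,\mu)$.

Take $\gamma_{\psi\Theta}=\cO(\ell^2)$, as in Paper II, and let the superscripts
$(0)$ and $(1)$ denote the first two orders in $L$. Then
\be
D=(F_\psi-k^2)(F_\Theta-k^2)-\beta^{(0)}_{\psi\Theta}+k^2\delta^{(0)}_{\psi\Theta},
\ee
where $F_\psi=\omega^2-2m\omega\Omega-L^2f/r^2$ and
$F_\Theta=\omega^2-2m\omega\Omega-f(L^2\alpha/r^2+\mu^2)$. The ring
$(\xm,\omega_0)$ solves $D=D_{,x}=0$ at $k=0$. Under (A)--(C),
Eq.~\eqref{fixed} becomes
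\begin{align}
\omega&=\omega_0+\frac{\beta^{(1)}_{\psi\Theta}}{D_{,\omega}}
-iK\,\frac{[\,2(F_\psi+F_\Theta-\delta^{(0)}_{\psi\Theta})D_{,xx}\,]^{1/2}}
{|D_{,\omega}|}+\frac{\nu_2}{L}+\cO(L^{-2}),
\label{SGresult}\\
D_{,\omega}&=2(\omega_0-m\Omega)(F_\psi+F_\Theta)-\beta^{(0)}_{\psi\Theta,\omega},
\label{Domega}
\end{align}
with $\nu_2$ from Eqs.~\eqref{nu2} and~\eqref{SGsymbol}. No expansion in $\Omega$ has
been made. The functions $g$, $\zeta$ and $\gamma_{\psi\Theta}$, which are absent
from the formulae of Paper II, enter through $\nu_2$.

For $n=0$, $\Omega=0$ and $\omega$-independent $\beta^{(0)}_{\psi\Theta}$, the first
three terms of~\eqref{SGresult} agree with Paper II. That paper also allows
$\beta^{(0)}_{\psi\Theta}$ to depend on $\omega$, but its subleading equation lacks
the last term of~\eqref{Domega}. A solvable example shows that the term is needed.
Take $V_\psi=V_\Theta=V$, $\beta_\psi=\beta_\Theta=2\omega Lu(r)$ and
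$g=b_1=b_2=\Omega=0$. Then $\psi\pm\Theta$ decouple, with $\omega^2-V$ replaced by
$\omega^2\mp2\omega Lu-V$. The single-equation formula~\cite{SchutzWill} gives a
damping rate with $\omega_0\mp Lu$ in the denominator. So does~\eqref{SGresult},
whereas Paper II has $\omega_0$ there.

\subsection{Potential couplings and the order of limits}

Consider $\Psi_{,xx}+(\omega^2-L^2V^{(0)}-V^{(2)})\Psi=0$ with real symmetric
matrices, and let $v_j(x)$ and $e_j(x)$ be the eigenvalues and orthonormal
eigenvectors of $V^{(0)}$. In the basis $e_j(x)$ the off-diagonal entries of the
symbol are $\cO(hk+h^2)$, so at fixed coupling they do not affect $\nu_2$. The
diagonal entries acquire the Born-Huang term $|e_{j,x}|^2$~\cite{BornHuang}. At the
peak of $v=v_j$ we find $\nu_0^2=v$, $\lambda^2=-v_{,xx}/(2v)$, $\nu_1=-iK\lambda$
and
\be
2\nu_0\nu_2=K^2\lambda^2+\frac{4K^2+1}{32}\frac{v_{,xxxx}}{v_{,xx}}
-\frac{60K^2+7}{288}\left(\frac{v_{,xxx}}{v_{,xx}}\right)^2
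+e_j^TV^{(2)}e_j+|e_{j,x}|^2 .
\label{nu2pot}
\ee
Since $W_{j'j,x}=w_{jj'}\,e_{j'}^Te_{j,x}$, the other ingredients of~\eqref{main} are
\be
\bar U_{jj'}=\frac{e_j^TV^{(2)}e_{j'}}{2\bar\nu},\qquad
\Xi_j(\tau)=-\frac{\bar\lambda}{2\bar\nu}\sum_{j'\ne j}(e_{j'}^Te_{j,x})^2\,
\frac{\bar\lambda+2iK\tau w_{jj'}}{\bar\lambda^2+\tau^2w_{jj'}^2},
\ee
with the eigenvectors taken in the limit $\ve\to0$. As a check, $\Xi_j(0)$ cancels
the Born-Huang term. It must do so, because the eigenvectors of the coupling
cannot matter when $\ve=0$.

Now take a scalar and a gravitational field on a Schwarzschild background with
$M=1$. Their potentials differ by $8f/r^3+\cO(\ell^{-2})$, which is $8/81$ at the
ring. Suppose that the first-order coupling is purely off-diagonal in these two
fields, and normalise $\ve$ by $27(\nu_0^\pm)^2=1\pm\ve+\cO(\ve^2)$. The leading
terms of~\eqref{main} give
\be
\tfrac{27}{2}\,(\omega_+^2-\omega_-^2)
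=\left(\ve^2L^4+\tfrac{16}{9}\right)^{1/2}\left[1+\cO(\ve+1/L)\right].
\label{twolevel}
\ee
The square root is $\ve L^2$ for large $\ve L^2$ and
$\frac43+\frac38\ve^2L^4+\cdots$ for small $\ve L^2$.

This accounts for the two results of Paper III. With the eikonal limit taken
first, Eq.~(4.32) of that paper corresponds to $\ve=\frac89\alpha f_0'$, where
$\alpha f_0'$ is the Gauss-Bonnet coupling. Equation~\eqref{twolevel} then predicts
a term $\pm\frac8{27}\alpha^2f_0'^2\ell^4$ in $27\omega^2$ when the limits are
reversed. This is the leading coupling term of its Eq.~(4.33). We offer this as a
consistency check only, since we have not verified (A) and (D) for the
Gauss-Bonnet equations.

\subsection{Dynamical Chern-Simons gravity}

The axial perturbations of a Schwarzschild black hole in this theory obey
Eqs.~(2.8) and (2.9) of~\cite{Molina}. We set $M=\alpha=1$ in those equations,
define $\ve^2=576\pi/\beta$ and $u=\ve/r^3$, and symmetrise the potential by a
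constant rescaling of $\Theta$. Since
$[(\ell+2)!/(\ell-2)!]^{1/2}=L^2-\frac54+\cO(L^{-2})$, we get
\be
V^{(0)}=\frac f{r^2}\begin{pmatrix}1&u\\u&1+u^2\end{pmatrix},\qquad
V^{(2)}=-\frac{V^{(0)}}4+\frac f{r^2}\begin{pmatrix}-6/r&-u\\-u&2/r\end{pmatrix}
+\cO(L^{-2}),
\ee
with $f=1-2/r$. Assumptions (A) and (D) hold. Define $t(r)$ on the two branches by
$2t/\sqrt{1-t^2}=\pm u$. Then
\be
v=\frac f{r^2}\,\frac{1+t}{1-t},\qquad
e=\frac1{\sqrt2}\begin{pmatrix}\sqrt{1-t}\\ \pm\sqrt{1+t}\end{pmatrix},\qquad
r\frac{dt}{dr}=-3t(1-t^2),\qquad
r\frac{d\ln v}{dr}=2\,\frac{3-r}{r-2}-6t .
\label{dcs}
\ee
The stationary points of $v$ are at
\be
r=\frac{3(1+2t)}{1+3t},\qquad \pm\ve=\frac{2t\,r^3}{\sqrt{1-t^2}},\qquad
-\tfrac13<t<1 .
\ee
Differentiating~\eqref{dcs} with $\partial_x=f\partial_r$, we find there
\begin{gather}
\lambda^2=\frac{3f^2}{r^2}N_2,\qquad
\frac{v_{,xxx}}{v_{,xx}}=\frac fr\frac{N_3}{N_2},\qquad
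\frac{v_{,xxxx}}{v_{,xx}}=\frac{f^2}{r^2}\frac{N_4}{N_2},\nn\\
e^TV^{(2)}e+|e_{,x}|^2=-\frac v4+\frac{f^2}{r^2}\left[\tfrac94t^2(1-t^2)-2-8t\right],
\end{gather}
where
\begin{align}
N_2&=1+2t+6t^2+3t^3,\qquad N_3=-2-4t-36t^2+9t^3+54t^4+27t^5,\nn\\
N_4&=-24-96t-300t^2-1380t^3-1908t^4-459t^5+810t^6+405t^7 .
\end{align}

Because $N_2>0$, every stationary point is a nondegenerate maximum, and each
branch has exactly one. Moreover $v_-<v_+$ everywhere for $\ve>0$. At the upper
ring frequency the lower branch has no turning point. At the lower ring
frequency the upper branch has one on each side of the ring, with the signs
required by~\eqref{escape}. Thus (B) and (C) hold for every $\ve>0$.

The eigenvectors are constant at $\ve=0$, so $\Xi_\pm=0$. Also
$e_+^TV^{(2)}e_-=-4/81$ at $r=3$ in that limit. With
$\varpi_\pm=L\nu_0-iK\lambda+\nu_2/L$ computed from~\eqref{nu2pot},
Eqs.~\eqref{fixed} and~\eqref{main} combine into
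\be
\omega_\pm=\frac{\varpi_++\varpi_-}{2}
\pm\left[\frac{(\varpi_+-\varpi_-)^2}{4}+\frac{4}{243L^2}\right]^{1/2}+\cO(L^{-2}),
\label{dcsresult}
\ee
uniformly on any bounded interval of $\ve\ge0$. At $\ve=0$ this reduces to
\be
\sqrt{27}\,\omega=L-iK+\frac1L\left(\frac{1-\mathsf s^2}{3}-\frac{5K^2}{36}
-\frac{115}{432}\right)+\cO(L^{-2}),\qquad \mathsf s=0,2,
\ee
which is the Schwarzschild expansion of Dolan and Ottewill~\cite{Dolan} for both
spins.

Our error bound is asymptotic and says nothing about $\ell=2$.
Table~\ref{tab} nevertheless compares~\eqref{dcsresult} with published values at
that multipole. The largest error in the real part drops from about $22\%$ at the
order of Papers I and II to about $2\%$. The damping rates barely change at the new
order, because $\nu_2$ is real in this theory.

\begin{table}[h]
\caption{Real part of $M\omega$ for $\ell=2$, $n=0$ in dynamical Chern-Simons
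gravity. The third and fourth columns follow by substituting $t$ in the closed
formulae. The last column is quoted from the frequency-domain data in Table~I
of~\cite{Molina}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$M^4\beta$ & $t$ & $L\nu_0$ (order $\ell^0$) & Eq.~\eqref{dcsresult} &
Ref.~\cite{Molina}\\ \hline
100 & $-0.0629$ & 0.448 & 0.375 & 0.367\\
100 & $+0.0996$ & 0.526 & 0.502 & 0.501\\
1 & $-0.2074$ & 0.329 & 0.295 & 0.292\\
1 & $+0.8746$ & 1.48 & 1.44 & 1.43
\end{tabular}
\end{ruledtabular}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}
\label{sec:conclusions}

We have obtained the eikonal QNMs of coupled wave equations through order
$\ell^{-1}$, for every overtone and with a proven error estimate. The
formula~\eqref{main} removes the need to order the small-coupling and eikonal
limits. It also shows why perturbation theory in the coupling deteriorates at
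large $\ell$. When a scalar mixes with a gravitational field at leading eikonal
order, the relevant parameter is $\ve\ell^2$ rather than $\ve$.

The assumptions mark the limits of the result. We have treated finite systems of
radial equations with analytic coefficients, at fixed overtone number. Modes
unrelated to the ring, such as the nonoscillatory ones reported
in~\cite{Molina}, are not covered. If the equations come from a truncated
effective theory, $\ell$ must also remain within its range of
validity~\cite{Juliano}.

Two extensions seem worth pursuing. If $\bar W$ has repeated eigenvalues, the gap
in~\eqref{gap} closes and the gradient of the coupling can mix the overtones at
leading order. For rapidly rotating black holes the equations need not separate,
and the single ring is replaced by a family of spherical photon orbits. Both
problems require a different local model from the one used here.

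\begin{thebibliography}{99}

\bibitem{Molina} C.~Molina, P.~Pani, V.~Cardoso and L.~Gualtieri,
Phys. Rev. D {\bf 81}, 124021 (2010), arXiv:1004.4007.

\bibitem{McManus} R.~McManus {\it et al.},
Phys. Rev. D {\bf 100}, 044061 (2019), arXiv:1906.05155.

\bibitem{Macedo} C.~F.~B.~Macedo, O.~R.~de~Medeiros, E.~Berti, H.~O.~Silva and
S.~H.~V\"olkel, arXiv:2611.05488.

\bibitem{Takahashi} T.~Takahashi, H.~Motohashi and K.~Takahashi, arXiv:2609.34401.

\bibitem{Jenks} L.~Jenks, H.~Motohashi, K.~Takahashi, T.~Takahashi and E.~Berti,
arXiv:2609.35971.

\bibitem{SchutzWill} B.~F.~Schutz and C.~M.~Will,
Astrophys. J. Lett. {\bf 291}, L33 (1985).

\bibitem{IyerWill} S.~Iyer and C.~M.~Will, Phys. Rev. D {\bf 35}, 3621 (1987).

\bibitem{Dolan} S.~R.~Dolan and A.~C.~Ottewill,
Class. Quantum Grav. {\bf 26}, 225003 (2009).

\bibitem{BCD} P.~Briet, J.-M.~Combes and P.~Duclos,
Commun. Partial Differ. Equations {\bf 12}, 201 (1987).

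\bibitem{Sjostrand} J.~Sj\"ostrand, in {\it Pseudo-Differential Operators},
Lecture Notes in Mathematics Vol.~1256 (Springer, 1987), p.~402.

\bibitem{SaBarreto} A.~S\'a~Barreto and M.~Zworski,
Math. Res. Lett. {\bf 4}, 103 (1997).

\bibitem{Hitrik} M.~Hitrik and M.~Zworski, arXiv:2406.15924.

\bibitem{PaperI} K.~Glampedakis and H.~O.~Silva,
Phys. Rev. D {\bf 100}, 044040 (2019), arXiv:1906.05455.

\bibitem{PaperII} H.~O.~Silva and K.~Glampedakis,
Phys. Rev. D {\bf 101}, 044051 (2020), arXiv:1912.09286.

\bibitem{Hui} L.~Hui, A.~Podo, L.~Santoni and E.~Trincherini,
JHEP {\bf 03} (2023) 060, arXiv:2210.10788.

\bibitem{Juliano} L.~Juliano and E.~Trincherini, arXiv:2610.28721.

\bibitem{PaperIII} A.~Bryant, H.~O.~Silva, K.~Yagi and K.~Glampedakis,
Phys. Rev. D {\bf 104}, 044051 (2021), arXiv:2106.09657.

\bibitem{SZ} J.~Sj\"ostrand and M.~Zworski,
Ann. Inst. Fourier {\bf 57}, 2095 (2007).

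\bibitem{Zaslavskii} O.~B.~Zaslavskii, Phys. Rev. D {\bf 43}, 605 (1991).

\bibitem{Ghosh} R.~Ghosh, D.~Pere\~niguez, J.~Redondo-Yuste and E.~Berti,
arXiv:2609.25228.

\bibitem{LF} R.~G.~Littlejohn and W.~G.~Flynn, Phys. Rev. A {\bf 44}, 5239 (1991).

\bibitem{FMW} S.~Fujii\'e, A.~Martinez and T.~Watanabe, arXiv:1904.12511.

\bibitem{Zworski} M.~Zworski, {\it Semiclassical Analysis}
(American Mathematical Society, 2012).

\bibitem{BornHuang} M.~Born and K.~Huang,
{\it Dynamical Theory of Crystal Lattices} (Oxford University Press, 1954).

\end{thebibliography}

\end{document}
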